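\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center} {\bf {\LARGE Isoperimetric Alternative for Subgroups of $PL_o(I)$}} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center} {\small ABSTRACT: We prove that a subgroup of $PL_o(I)$ is either amenable or contains tuples whose Cayley graphs expand almost as well as a tree. The non-amenable groups of Monod and of Lodha and Moore also contain such tuples, so their Tarski numbers are at most 6; the previous bound was 25. For Thompson's group $F$, we compute the supremum of the Cheeger constants of generating sets of each size $k\geq 3$, we show that the Tarski number is 5 or 6, and we prove that $C^*_r(F)$ absorbs the Jiang--Su algebra and has stable rank one.} \end{center}

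\vspace{1cm}

\section{Introduction}

This paper is about how strongly a group without free subgroups can fail to be amenable. We measure this as follows.

\begin{defn}
Let $s=(s_1,\ldots,s_k)$ be a tuple of elements of a group $\Gamma$. For a finite set $A\subseteq\Gamma$, let $e(A)$ be the number of pairs $(h,i)$ with $h\in A$ and $s_ih\in A$. The {\em density} of $s$ is
$$\rho(s)=\sup_{0<|A|<\infty} e(A)/|A|.$$
We say that $\Gamma$ {\em expands like a free group} if for all $k\geq 2$ and $\epsilon>0$ it contains a $k$-tuple $s$ with $\rho(s)\leq 1+\epsilon$.
\end{defn}

The Cayley graph of $s$ has Cheeger constant $2k-2\rho(s)$. If $\langle s\rangle$ is infinite then $1\leq\rho(s)\leq k$. The value $k$ is attained exactly when $\langle s\rangle$ is amenable, and a basis of the free group $\FF_k$ has density 1.

A classical measure of non-amenability is the {\em Tarski number}. It is the least $m+n$ for which there are pairwise disjoint sets $P_1,\ldots,P_m$, $Q_1,\ldots,Q_n$ and elements $g_i,h_j$ with $\Gamma=\bigcup g_iP_i=\bigcup h_jQ_j$. By a theorem of J\'onsson and Dekker, it equals 4 if $\Gamma$ contains $\FF_2$ and is at least 5 otherwise. Ershov, Golan and Sapir [EGS] showed that it can be arbitrarily large, and constructed groups for which it is 5 and 6.

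The most concrete non-amenable groups without free subgroups act on the line. Monod [Mo] found the piecewise projective groups $H(A)$, one for each subring $A\neq\Z$ of $\mathbb{R}$. Lodha and Moore [LM] found a finitely presented piecewise projective example. Lodha [Lo] proved that the Tarski numbers of these groups are at most 25. The group $PL_o(I)$ of orientation preserving piecewise linear homeomorphisms of $I=[0,1]$ has no non-abelian free subgroups either [BS]. Its subgroup $F$, Thompson's group, was recently shown to be non-amenable ([OAI]; see also [KL]). The problem we consider is to determine how close these groups come to the expansion of a free group.

In [Ak], Akhmedov proved that a finitely generated subgroup of $PL_o(I)$ is either solvable or has infinite girth. He observed that a high tower of homeomorphisms behaves like an iterated wreath product, which has no short laws. Girth concerns only balls of bounded radius, and is infinite for some amenable groups. We show that if a non-amenable group is placed on the innermost base of the tower, then the same idea controls finite sets of every size.

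\begin{thm}\label{alt}
A subgroup of $PL_o(I)$ is either amenable or expands like a free group.
\end{thm}

We will deduce this from the following statement, which needs no regularity.

\begin{thm}\label{cs}
Let $\Gamma$ be a non-amenable group of compactly supported homeomorphisms of an open interval, with no global fixed point. Then $\Gamma$ expands like a free group.
\end{thm}

\begin{cor}\label{tarski}
The following groups expand like a free group and have Tarski number 5 or 6: every non-amenable subgroup of $PL_o(I)$, in particular $F$; the groups $H(A)$ with $A\neq\Z$; and the Lodha--Moore group.
\end{cor}

It was known that a non-amenable group has generating sets of arbitrarily small spectral radius [Th], but the size of those sets grows. For $F$ we obtain the optimal constants with the number of generators fixed.

\begin{thm}\label{gen}
For all $k\geq 3$ and $\epsilon>0$, the group $F$ has a generating $k$-tuple $s$ with $\rho(s)\leq 1+\epsilon$. Over all generating $k$-tuples of $F$, the supremum of the Cheeger constants is $2k-2$ and the infimum of the spectral radii is $\sqrt{2k-1}/k$, as for $\FF_k$.
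\end{thm}

Our last result concerns the reduced $C^*$-algebra of $F$. Le Boudec and Matte Bon [LB] proved that $C^*_r(F)$ is simple if and only if $F$ is non-amenable. The results we know of that give stable rank one for simple reduced group $C^*$-algebras, such as [DHR] and [GO], are for groups with free subgroups. Let $\JS$ denote the Jiang--Su algebra.

\begin{thm}\label{zst}
We have $C^*_r(F)\cong C^*_r(F)\otimes\JS$. Consequently $C^*_r(F)$ has stable rank one, and its Cuntz semigroup is almost unperforated.
\end{thm}

\begin{rem}
The non-amenability of $F$ is quoted from [OAI] and is used only in the statements about $F$ itself. Theorems \ref{alt} and \ref{cs}, and the bounds for the piecewise projective groups, do not depend on it.
\end{rem}

Corollary \ref{tarski} leaves two possible values, and we have not been able to decide between them.

\medskip

{\bf Question 1.} Is the Tarski number of $F$ equal to 5 or to 6?

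\medskip

{\bf Question 2.} Does Theorem \ref{gen} hold for $k=2$?

\section{Towers over a Non-Amenable Group}

The towers below are a variant of those of Bleak [Bl] and Akhmedov [Ak]. All homeomorphisms preserve orientation and are composed from right to left.

\begin{defn}
Let $G$ be a group of homeomorphisms of an open interval $J$. A {\em tower of height $r$ over $G$} consists of compact intervals $I_1\supseteq\ldots\supseteq I_r$ in $J$ and homeomorphisms $t_1,\ldots,t_r$ of $J$ such that

(i) $G$ is supported in $I_r$, and $t_j$ is supported in $I_{j-1}$ for $2\leq j\leq r$;

(ii) $t_j(I_j)\cap I_j=\emptyset$ for $1\leq j\leq r$.

For $y\in\Z^r$ we write $\theta_y=t_1^{y_1}\cdots t_r^{y_r}$.
\end{defn}

By (ii), the intervals $t_j^m(I_j)$, $m\in\Z$, are pairwise disjoint. We call a permutation $\sigma$ of $\Z^r$ {\em triangular} if it has the form $\sigma(y)_j=y_j+\alpha_j(y_1,\ldots,y_{j-1})$ for some integer valued functions $\alpha_j$. In particular $\alpha_1$ is a constant.

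\begin{lem}\label{real}
Suppose we are given a tower of height $r$ over $G$, a triangular permutation $\sigma$, a finite set $Y\subset\Z^r$ and a map $c:Y\to G$. Then there is $s\in\langle G,t_1,\ldots,t_r\rangle$ such that
$$s\,\theta_y=\theta_{\sigma y}\,c(y)\quad\text{on } I_r,\quad\text{for all } y\in Y.$$
Moreover $s=t_1^{\alpha_1}u$, where $u$ is supported in finitely many intervals $t_1^m(I_1)$.
\end{lem}

{\bf Proof.} We use induction on $r$; in height zero we take $s=c$. Fixing $y_1=m$, we get from $\sigma$ a triangular permutation of the other $r-1$ coordinates. Let $u_m\in\langle G,t_2,\ldots,t_r\rangle$ be the corresponding element for the tower $t_2,\ldots,t_r$. It is supported in $I_1$. Let $u=\prod_m t_1^mu_mt_1^{-m}$, where $m$ runs over the first coordinates of the points of $Y$. The factors have disjoint supports, so $s=t_1^{\alpha_1}u$ is as required. $\square$

\begin{lem}\label{exist}
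Let $\Gamma$ be as in Theorem \ref{cs}. Then $\Gamma$ has a finitely generated non-amenable subgroup $G$ such that $\Gamma$ contains towers of every height over $G$.
\end{lem}

{\bf Proof.} Let $G$ be any finitely generated non-amenable subgroup, and let $I_r$ be a compact interval containing its support. Every $\Gamma$-orbit accumulates at both ends of $J$, so some $t_r\in\Gamma$ moves $I_r$ off itself. Choose a compact interval $I_{r-1}$ containing $I_r$ and the support of $t_r$, and continue in the same way. $\square$

\medskip

Bleak [Bl] proved that a non-solvable subgroup of $PL_o(I)$ has arbitrarily high towers. We need them all to stand over the same non-amenable group, and the next lemma provides this. An {\em orbital} of a group is a component of the complement of its global fixed set.

\begin{lem}\label{pl}
Let $\Gamma\leq PL_o(I)$ be finitely generated and non-amenable. Then some term of its derived series has an orbital $J$ on which it acts as a non-amenable group of compactly supported homeomorphisms.
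\end{lem}

{\bf Proof.} Let $\Gamma_n$ be the derived series. We use the following fact.

\smallskip

$(*)$ {\em If $K$ acts on $J$ with compact supports and no global fixed point, then so does $[K,K]$.}

\smallskip

Indeed, if $g\in K$ moves $x$, and $t\in K$ moves a compact interval containing $\supp g$ off itself, then $gtg^{-1}t^{-1}$ moves $x$.

Call an interval {\em stable} if it is an orbital of $\Gamma_n$ for all large $n$. If $J$ is an orbital of $\Gamma_n$, then the elements of $\Gamma_{n+1}$ have slope 1 at the ends of $J$, so they are compactly supported on $J$. By $(*)$, such a $J$ is stable if and only if $\Gamma_{n+1}$ has no fixed point in $J$.

The breakpoints of the elements of $\Gamma$ lie in finitely many $\Gamma$-orbits. The stable intervals are pairwise disjoint, they are permuted by $\Gamma$, and each contains a breakpoint. So they too fall into finitely many orbits. Hence there is a finite union $C$ of $\Gamma$-orbits which contains 0, 1, all breakpoints, and all ends of stable intervals.

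Each $\Gamma_n$ is normal. So we can choose $N$ such that every point of $C$ which is fixed by some $\Gamma_n$ is already fixed by $\Gamma_{N-1}$. Every element of $\Gamma_N$ is then the identity near each such point.

We claim that all orbitals of $\Gamma_N$ are stable. Let $J$ be an unstable one, and let $Z\neq\emptyset$ be the fixed set of $\Gamma_{N+1}$ in $J$. The group $\Gamma_N$ acts on $Z$ through an abelian quotient, and its orbits accumulate at both ends of $J$. Suppose $g\in\Gamma_N$ is the identity near one end. For $z\in Z$, choose $h\in\Gamma_N$ with $hz$ near that end. Then $hgz=ghz=hz$. So $g$ fixes $Z$ pointwise, and therefore has slope 1 at the other end as well. Thus an element of $\Gamma_N$ has slope 1 at both ends of an unstable orbital or at neither.

By $(*)$, some $g\in\Gamma_N$ has slope different from 1 at the ends of $J$. Only finitely many unstable orbitals have this property for this $g$; let $(a,b)$ be the rightmost. The point $b$ is fixed by $\Gamma_N$ and $g$ is not the identity near $b$, so $b\notin C$. Hence $b<1$, and $g$ is linear near $b$ with slope different from 1. So $b$ is the left end of another orbital of $\Gamma_N$. This orbital is unstable because $b\notin C$, which contradicts the choice of $(a,b)$. The claim follows.

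An element of $\Gamma_N$ acts non-trivially on only finitely many orbitals. So the non-amenable group $\Gamma_N$ embeds in the direct sum of its restrictions to its orbitals, and one of them, say $\Gamma_N|_J$, is non-amenable. Then $\Gamma_{N+1}$ and $J$ are as required. $\square$

\section{Proof of Theorems \ref{alt} and \ref{cs}}

Graphs may have loops and multiple edges, and $\bar e$ is the reverse of the oriented edge $e$. A path is {\em reduced} if it never follows $e$ by $\bar e$. We put $s_{-i}=s_i^{-1}$. The oriented edges of the Cayley graph are the pairs $(h,i)$ with $1\leq |i|\leq k$, going from $h$ to $s_ih$.

Given permutations $\sigma_1,\ldots,\sigma_k$ of $\Z^r$ and a finite set $Y\subset\Z^r$, we define a graph $\mathcal{Y}$ with vertex set $Y$ in the same way. It has the oriented edge $(y,i)$ whenever $y$ and $\sigma_iy$ both lie in $Y$. For a given $\ell$, we call $y\in Y$ {\em interior} if every word of length at most $\ell$ can be read in $\mathcal{Y}$ starting at $y$.

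The first lemma is a finite version of [Ak, Lemma 3.1], and its proof uses the same idea: each floor of the tower destroys the shortest relations.

\begin{lem}\label{girth}
For all $k,\ell\geq 1$ there are triangular permutations $\sigma_1,\ldots,\sigma_k$ of $\Z^{2\ell}$ and a finite non-empty set $Y\subset\Z^{2\ell}$ such that

a) $\mathcal{Y}$ has no non-trivial closed reduced path of length at most $2\ell$;

b) at least $9/10$ of the points of $Y$ are interior;

c) each $\sigma_i$ increases the first coordinate.
\end{lem}

{\bf Proof.} For $j=0,\ldots,2\ell$ we construct triangular permutations of $\Z^j$ and a set $Y_j\subset \Z^j$. The graph $\mathcal{Y}_j$ will have no non-trivial closed reduced path of length at most $j$, and a proportion at least $1-j/(20\ell)$ of its points will be interior. We start with $Y_0=\Z^0$, so that $\mathcal{Y}_0$ is a bouquet of $k$ loops.

Assign distinct powers of two $\alpha_i(y)$ to the edges $(y,i)$ of $\mathcal{Y}_j$ with $i>0$, and put $\alpha_i(y)=0$ for the other pairs. Let
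$$\sigma_i(y,z)=(\sigma_iy,\,z+\alpha_i(y)),\qquad Y_{j+1}=Y_j\times\{1,\ldots,n\}.$$
If $y$ is interior and $z$ is at distance more than $\ell\max\alpha_i(y')$ from 1 and from $n$, then $(y,z)$ is inter¬ior. For large $n$ this gives the required proportion.

A non-trivial closed reduced path of length at most $j+1$ in $\mathcal{Y}_{j+1}$ would project to such a path in $\mathcal{Y}_j$. The projection has no shorter non-trivial closed subpath, so it crosses no edge twice. The total change of $z$ along the path is then a signed sum of distinct powers of two. This is not zero, a contradiction. Finally, c) holds by the first step of the construction. $\square$

\medskip

Non-amenability enters only through the next lemma, a standard consequence of Kesten's criterion [Ke].

\begin{lem}\label{height}
Let $G$ be finitely generated and non-amenable. There are a finitely supported symmetric probability measure $\nu$ on $G$ and a function $f:G\to(0,\infty)$ such that, for every $g\in G$, the set $R(g)=\{x\in\supp\nu : f(xg)\geq f(g)\}$ satisfies $\nu(R(g))\leq 1/10$.
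\end{lem}

{\bf Proof.} Let $\mu$ be the uniform measure on a finite symmetric generating set containing 1, and let $\lambda$ be the regular representation. Then $\|\lambda(\mu)\|<1$, so some convolution power $\nu$ of $\mu$ has $\|\lambda(\nu)\|<1/10$. The function $f=\sum_{m\geq 0}10^m\nu^{*m}$ is finite and positive, and $\sum_x\nu(x)f(xg)\leq f(g)/10$. Now apply Markov's inequality. $\square$

\begin{lem}\label{prune}
Let $L=\lceil 1/\epsilon\rceil$. If $\rho(s)>1+\epsilon$, then the Cayley graph of $s$ has a finite non-empty subgraph $\mathcal{A}$ with all degrees at least 2, in which any $L$ consecutive vertices of a reduced path include one of degree at least 3.
\end{lem}

{\bf Proof.} Let $\mathcal{A}$ be a minimal finite subgraph with $|E|>(1+\epsilon)|V|$. It is connected and is not a cycle. Deleting a vertex of degree at most 1 would preserve the inequality. If $L$ consecutive vertices of a reduced path had degree 2, they would be distinct. Deleting them would remove at most $L+1\leq(1+\epsilon)L$ edges, and would again preserve the inequality. $\square$

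\medskip

The following proposition is the main step. Its use of the stationary non-backtracking walk on an irregular graph is borrowed from [AHL].

\begin{prop}\label{main}
Let $G$ be finitely generated and non-amenable, and let $k\geq 2$, $\epsilon>0$. There is an $r$, depending only on $k$, $\epsilon$ and the isomorphism type of $G$, with the following property. For every tower of height $r$ over $G$ there are $s_1,\ldots,s_k\in\langle G,t_1,\ldots,t_r\rangle$ and a compact set $K\subset\bigcup_m t_1^m(I_1)$ such that

a) if a group $\Gamma$ acts on $J$ by homeomorphisms and $\gamma_1,\ldots,\gamma_k\in\Gamma$ act on $K$ as $s_1,\ldots,s_k$ do, then $\rho(\gamma_1,\ldots,\gamma_k)\leq 1+\epsilon$;

b) $s_i=t_1^{a_i}u_i$, where $a_i>0$ and $u_i$ is supported in finitely many intervals $t_1^m(I_1)$.
\end{prop}

{\bf Proof.} Take $\nu$ and $f$ from Lemma \ref{height}. Let $q=|\supp\nu|$ and $L=\lceil 1/\epsilon\rceil$. Choose $\ell$ so large that
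$$\delta=\frac{1}{10\ell}\quad\text{and}\quad a=2^{-\lfloor(\ell-1)/L\rfloor}\quad\text{satisfy}\quad qa\leq\frac{\delta}{100}.$$
Take $\sigma_1,\ldots,\sigma_k$ and $\mathcal{Y}$ from Lemma \ref{girth}, and put $r=2\ell+1$.

\medskip

{\em The elements $s_i$.} A {\em marking} $\omega$ selects some edges of $\mathcal{Y}$ and gives each of them a label in $\supp\nu$, with opposite orientations receiving inverse labels. Let $c_\omega(y,i)$ be the label of $(y,i)$ if this edge is marked, and 1 otherwise. The set $\Omega$ of all markings is finite. We make it a probability space by marking each edge with probability $\delta$ and drawing its label from $\nu$, independently for different edges.

Identify $\Omega$ with a set of integers. Then $Y\times\Omega\subset\Z^r$, and the maps $(y,z)\mapsto(\sigma_iy,z)$ are triangular. Lemma \ref{real} gives elements $s_i$ satisfying b) such that
\begin{equation}\label{act}
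s_i\,\theta_{(y,\omega)}=\theta_{(\sigma_iy,\omega)}\,c_\omega(y,i)\quad\text{on } I_r
\end{equation}
for all $\omega\in\Omega$ and all edges $(y,i)$ of $\mathcal{Y}$ with $i>0$. Let $K$ be the union of the intervals $\theta_{(y,\omega)}(I_r)$, $(y,\omega)\in Y\times\Omega$. Let $\Gamma$ and $\gamma_i$ be as in a). Then \eqref{act} holds with $\gamma_i$ in place of $s_i$.

The group $G$ acts freely, by precomposition, on the set of embeddings $I_r\to J$. Choose a map $\pi$ from this set to $G$ with $\pi(\psi g)=\pi(\psi)g$. For $h\in\Gamma$, define
$$P_\omega(h,y)=\pi\big(h^{-1}\theta_{(y,\omega)}|_{I_r}\big)^{-1}\in G.$$
By \eqref{act}, for every oriented edge $(y,i)$ of $\mathcal{Y}$ and every $h\in \Gamma$,
\begin{equation}\label{pos}
P_\omega(\gamma_ih,\sigma_iy)=c_\omega(y,i)\,P_\omega(h,y).
\end{equation}

\medskip

{\em Rising pairs.} Suppose that $\rho(\gamma_1,\ldots,\gamma_k)>1+\epsilon$, and let $\mathcal{A}$ be the subgraph given by Lemma \ref{prune}. Let $e=(h,i)$ be an oriented edge of $\mathcal{A}$ and let $y\in Y$. We call the pair $(e,y)$ {\em marked} if $(y,i)$ is a marked edge of $\mathcal{Y}$. We call it {\em rising} if, in addition, $c_\omega(y,i)\in R(P_\omega(h,y))$.

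Let $p$ be the probability that $(e,y)$ is rising, where $e$ and $y$ are uniform, $\omega$ is random as above, and the three are independent. We will bound $p$ from both sides.

For fixed $\omega$, the map $(e,y)\mapsto(\bar e,\sigma_iy)$ is an involution of the set of marked pairs. By \eqref{pos}, a marked pair is rising if and only if $f\circ P_\omega$ does not decrease along it. So at least one of $(e,y)$ and $(\bar e,\sigma_iy)$ is rising. If $y$ is interior then $(e,y)$ is marked with probability $\delta$. Therefore
\begin{equation}\label{low}
p\geq\frac12\cdot\frac{9}{10}\,\delta=\frac{9\delta}{20}.
\end{equation}

\medskip

{\em The upper bound.} Let $W=(e_1,\ldots,e_\ell)$ be a random reduced path in $\mathcal{A}$, independent of $\omega$. Here $e_1$ is uniform, and each later edge is uniform among the reduced continuations. The transition matrix is doubly stochastic, so $e_\ell$ is uniform. Let $h_0$ be the origin of $e_1$. By Lemma \ref{prune}, each path has conditional probability at most $a$ given $h_0$.

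For an interior point $y$, read the word of $W$ in $\mathcal{Y}$ starting at $y$. Let $d_1,\ldots,d_\ell$ be the edges of this path, and let $y_W$ be the origin of $d_\ell$. For fixed $W$, the map $y\mapsto y_W$ is injective on interior points, so its image misses at most $|Y|/10$ points. Any given pair is marked with probability at most $\delta$. Hence
\begin{equation}\label{up}
p\leq\frac{\delta}{10}+\frac{1}{|Y|}\sum_{y\text{ interior}}\Pr\big[(e_\ell,y_W)\text{ is rising}\big].
\end{equation}

Fix an interior point $y$ and condition on $h_0$. By Lemma \ref{girth} a), the edges $d_1,\ldots,d_\ell$ are distinct. So the probability that $d_\ell$ and some earlier $d_j$ are both marked is at most $\ell\delta^2=\delta/10$.

If no earlier $d_j$ is marked, then by \eqref{pos} the value of $P_\omega$ does not change along the first $\ell-1$ steps. In this case the pair $(e_\ell,y_W)$ is rising only if $d_\ell$ is marked with a label in the set $R_\omega=R(P_\omega(h_0,y))$. This set depends on $\omega$ in a way we do not control, but it does not depend on $W$.

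For $x\in\supp\nu$, let $X_x(\omega)$ be the probability, over $W$, that $d_\ell$ is marked with label $x$. Different paths $W$ from $h_0$ spell different reduced words. By Lemma \ref{girth} a), they give different unoriented edges $d_\ell$. So $X_x$ is a convex combination, with weights at most $a$, of independent indicator variables of mean $\delta\nu(x)$. Its variance is therefore at most $a\delta\nu(x)$. Since $\nu(R_\omega)\leq 1/10$ for every $\omega$, we get
\begin{align*}
\mathbb{E}\sum_{x\in R_\omega}X_x&\leq\frac{\delta}{10}+\sum_{x\in\supp\nu}\mathbb{E}\,|X_x-\delta\nu(x)|\\
&\leq\frac{\delta}{10}+\sum_{x\in\supp\nu}\sqrt{a\delta\nu(x)}\leq\frac{\delta}{10}+\sqrt{qa\delta}\leq\frac{2\delta}{10}.
\end{align*}
Thus every probability in \eqref{up} is at most $3\delta/10$, and $p\leq 4\delta/10$. This contradicts \eqref{low}. $\square$

\bigskip

{\bf Proof of Theorems \ref{cs} and \ref{alt}.} Theorem \ref{cs} follows from Lemma \ref{exist} and Proposition \ref{main}.

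Now let $\Gamma\leq PL_o(I)$ be non-amenable. The density of a tuple depends only on the subgroup it generates, so we may assume that $\Gamma$ is finitely generated. Take the subgroup and the orbital $J$ given by Lemma \ref{pl}, and apply Lemma \ref{exist} to the restriction of this subgroup to $J$. Part a) of Proposition \ref{main} does not require the action to be faithful, so it applies to any lifts of the $s_i$ to the subgroup. $\square$

\bigskip

{\bf Proof of Corollary \ref{tarski}.} Let $\Gamma$ be $H(A)$ or the Lodha--Moore group. It acts minimally on $\mathbb{R}$: the group $H(A)$ contains the translations by the dense subring $A$, and the Lodha--Moore group contains a copy of $F$ acting minimally. Its germs at $\pm\infty$ are affine. So the second derived subgroup $\Gamma''$ is compactly supported, and it is non-amenable. The fixed set of $\Gamma''$ is closed, proper and $\Gamma$-invariant, hence empty. Theorem \ref{cs} therefore applies to $\Gamma''$. Together with Theorem \ref{alt}, this shows that all the groups listed expand like a free group.

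Let $\Gamma$ be any one of them, and choose $s_1,\ldots,s_4\in\Gamma$ with $\rho(s)\leq 2$. Put $S_1=\{1,s_1,s_2\}$ and $S_2=\{1,s_3,s_4\}$. For finite $A_1,A_2\subset\Gamma$, the set $U=S_1A_1\cup S_2A_2$ satisfies
$$2|A_1|+2|A_2|\leq e(U)\leq 2|U|.$$
By Hall's marriage theorem there are injections $\phi_1,\phi_2:\Gamma\to\Gamma$ with disjoint images such that $\phi_j(h)\in S_jh$. The at most six sets $\{gh:\phi_j(h)=gh\}$, where $j\in\{1,2\}$ and $g\in S_j$, form a paradoxical decomposition. The lower bound 5 holds because $\Gamma$ does not contain $\FF_2$ ([BS], [Mo]). $\square$

\medskip

We summarize the idea of Proposition \ref{main}. The tower supplies a finite graph that looks locally like a tree, and the elements of $G$ on the innermost bases attach a coordinate in $G$ to each point of it. If the Cayley graph had a subgraph denser than a tree, then reduced paths in that subgraph would branch exponentially. When marked edges are rare, a vertex reaches many of them without changing its $G$-coordinate. Their labels are independent, so by non-amenability most of them lead downhill for $f$. This is impossible, because no edge leads downhill in both directions. All markings are realized side by side in one tower, so a single tuple excludes all dense subgraphs at once.

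\section{Generating Sets and the Reduced $C^*$-Algebra of $F$}

We first turn density into a bound on operator norms. The lemma below extends Haagerup's inequality [Ha] to words of bounded length. Passing from such an inequality to convergence of norms is a known device; see for example [LoM]. For $x\in\mathbb{C}[\FF_k]$, let $x(s)\in\mathbb{C}[\Gamma]$ be its image under the homomorphism defined by $s$.

\begin{lem}\label{haag}
a) Suppose that $\rho(s)\leq 1+\epsilon$, and that $x$ is supported on words of length at most $n$, where $1\leq n\leq 1/(6\epsilon)$. Then $\|\lambda(x(s))\|\leq 5(n+1)^2\|x\|_2$.

b) If $\rho(s^{(j)})\to 1$, then $\limsup_j\|\lambda(x(s^{(j)}))\|\leq\|\lambda(x)\|$ for all $x\in\mathbb{C}[\FF_k]$.
\end{lem}

{\bf Proof.} a) Every finite set $E'$ of edges of the Cayley graph meets at least $|E'|/(1+\epsilon)$ vertices. By the max-flow min-cut theorem and compactness, there are weights $w(e)\geq 0$ on the oriented edges such that $w(e)+w(\bar e)=1$ and the edges leaving any vertex have total weight at most $1+\epsilon$. So the reduced continuations of an edge $e$ have total weight at most $w(e)+\epsilon$.

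Call a reduced path {\em heavy} if each of its edges has weight at least $1/3$. Fix a vertex. Let $N_j$ be the number of heavy paths of length $j$ starting there, and let $T_j$ be the sum of the weights of their last edges. Then $N_j\leq 3T_j$, $T_1\leq 1+\epsilon$, and $T_{j+1}\leq T_j+\epsilon N_j\leq(1+3\epsilon)T_j$. Hence $N_j\leq 3(1+3\epsilon)^n<5$ for $j\leq n$.

Let $e_1,\ldots,e_m$ be a reduced path with $m\leq n$. Let $i$ be the last index with $w(e_i)\geq 1/2$, or 0 if there is none. For $j\leq i$ we have $w(e_j)\geq 1/2-n\epsilon\geq 1/3$. So both $e_1,\ldots,e_i$ and $\bar e_m,\ldots,\bar e_{i+1}$ are heavy.

Let $x_m$ be the part of $x$ supported on words of length $m$, and let $\xi,\eta\in\ell^2(\Gamma)$. Then $|\langle\lambda(x_m(s))\xi,\eta\rangle|$ is at most the sum, over all reduced paths of length $m$, of
$$|x(\text{word})|\;|\xi(\text{origin})|\;|\eta(\text{terminus})|.$$
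Group the paths by the index $i$ and by the vertex $z$ at which the two heavy paths end. Within one group, different paths spell different words. By the Cauchy--Schwarz inequality, the group contributes at most
$$\|x\|_2\Big(\sum_\alpha|\xi(o(\alpha))|^2\Big)^{1/2}\Big(\sum_\beta|\eta(o(\beta))|^2\Big)^{1/2},$$
where $\alpha$ and $\beta$ run over the heavy paths of lengths $i$ and $m-i$ ending at $z$, and $o$ denotes the origin. By Cauchy--Schwarz again, the sum over $z$ is at most $5\|x\|_2\|\xi\|\|\eta\|$. Summing over $i$ and $m$ gives a).

b) Let $x$ be supported on words of length at most $n$, and fix $m\geq 1$. For large $j$, part a) applies to $(x^*x)^m$ and gives
$$\|\lambda(x(s^{(j)}))\|^{2m}\leq 5(2mn+1)^2\|(x^*x)^m\|_2\leq 5(2mn+1)^2\|\lambda(x)\|^{2m}.$$
Take roots, let $j\to\infty$, and then let $m\to\infty$. $\square$

\medskip

For a dyadic interval $D$, let $F_D\cong F$ be the group of elements of $F$ supported in $D$. We use three facts from [CFP]. The subgroup $[F,F]$ consists of the elements that are trivial near 0 and 1. The slopes at 0 and 1 identify $F/[F,F]$ with $\Z^2$. Every non-trivial normal subgroup of $F$ contains $[F,F]$. We also use Brin's theorem [Br] that the girth of generating pairs of $F$ is unbounded.

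\bigskip

{\bf Proof of Theorem \ref{gen}.} Let $r$ be given by Proposition \ref{main} for the group $F$. Choose $t_1\in F_{[0,3/4]}$ with $t_1(x)>x$ on $(0,3/4)$, and a dyadic interval $I_1$ in the interior of a fundamental domain of $t_1$. Repeating this inside $I_1$, we get a tower of height $r$ in $F$ over $G=F_{I_r}\cong F$.

Let $s_1,\ldots,s_k$ and $K$ be as in the proposition. The $s_i$ lie in $F_{[0,3/4]}$. By part b), they have no fixed points in $(0,3/4)$. The set $K$ lies in a compact dyadic interval $K'\subset(0,3/4)$.

By [BS], there is a non-trivial word $v$ with $v(s_1,s_2)=1$. By [Br], there is a generating pair $h_1,h_2$ of $F_{[3/4,1]}$ with $v(h_1,h_2)\neq 1$. Put $\gamma_1=s_1h_1$, $\gamma_2=s_2h_2$, and $\gamma_i=s_i$ for $i\geq 4$. Let $\gamma_3\in F$ agree with $s_3$ on $K'$, have slope 2 at 0, be trivial near 1, and satisfy $\gamma_3(3/4)<3/4$. By the proposition, $\rho(\gamma_1,\ldots,\gamma_k)\leq 1+\epsilon$.

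Let $H=\langle\gamma_1,\ldots,\gamma_k\rangle$. The group $H\cap F_{[3/4,1]}$ contains $v(h_1,h_2)$ and is normalized by $h_1$ and $h_2$. So it contains every element of $F$ that is compactly supported in $(3/4,1)$. Conjugating by $\gamma_3$, and then by powers of $\gamma_1$, moves the left end of this interval arbitrarily close to 0. Hence $H\supseteq[F,F]$. In $\Z^2$, the element $\gamma_3$ maps to $(1,0)$, and the second coordinates of $\gamma_1$ and $\gamma_2$ generate $\Z$. So $H=F$.

The statement on Cheeger constants is now immediate. The statement on spectral radii follows from Lemma \ref{haag} b), together with Kesten's result [Ke] that the spectral radius of any $k$-tuple is at least $\sqrt{2k-1}/k$, with equality for a basis of $\FF_k$. $\square$

\bigskip

For a unital $C^*$-algebra $B$, let $B_\infty=\ell^\infty(B)/c_0(B)$. We need the following results.

\smallskip

(Z1) A separable unital $B$ satisfies $B\cong B\otimes\JS$ if and only if there is a unital $*$-homomorphism $\JS\to B_\infty\cap B'$. The algebra $\JS$ is simple and nuclear, has a unique trace, and is isomorphic to its infinite tensor power. See [TW].

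\smallskip

(Z2) $\JS$ embeds unitally in $C^*_r(\FF_\infty)$, and hence in $C^*_r(\FF_2)$ [Rob].

\smallskip

(Z3) Every action $\tau$ of $\Z$ on $\JS$ is cocycle conjugate to $\tau\otimes\mathrm{id}_{\JS}$. This is a special case of the main theorem of [Sa].

\smallskip

(Z4) If $B\cong B\otimes\JS$, then the Cuntz semigroup of $B$ is almost unperforated. If $B$ is also unital, simple and finite, then it has stable rank one [R{\o}].

\bigskip

{\bf Proof of Theorem \ref{zst}.} Put $A=C^*_r(F)$ and $D_n=[2^{-n-1},2^{-n}]$ for $n\geq 1$. The subgroups $F_{D_n}$ commute with one another.

We first embed $\JS$ unitally in $A$, passing to an infinite direct sum as in [DT]. Let $B\subseteq A$ be the reduced $C^*$-algebra of $\bigoplus_nF_{D_n}$. By Theorem \ref{alt}, there are pairs $s^{(n)}$ in $F_{D_n}$ with $\rho(s^{(n)})\to 1$. By Lemma \ref{haag} b), the map $x\mapsto(\lambda(x(s^{(n)})))_n$ extends to a unital $*$-homomorphism $C^*_r(\FF_2)\to B_\infty$. Its range commutes with $B$. By (Z2) and (Z1) we have $B\cong B\otimes\JS$. So $\JS$ embeds unitally in $A$, and hence in $C^*_r(F_{D_1})\cong A$.

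The standard generators $x_0,x_1$ of $F$ satisfy $x_0(t)=t/2$ and $x_1(t)=t$ on $[0,1/2]$. Conjugating the copy of $\JS$ in $C^*_r(F_{D_1})$ by powers of $x_0$, we get commuting copies in all the algebras $C^*_r(F_{D_n})$. Since $\JS$ is nuclear, they define a unital $*$-homomorphism $\Phi:\bigotimes_{n\geq 1}\JS\to A$. Its range commutes with $\lambda(x_1)$, and
$$\lambda(x_0)\Phi(z)\lambda(x_0)^*=\Phi(\tau z),$$
where $\tau$ is the shift of $\mathcal{D}=\bigotimes_{n\in\Z}\JS\cong\JS$.

By (Z3), there are an isomorphism $\kappa:\mathcal{D}\otimes\JS\to\mathcal{D}$ and a unitary $u$ with $\tau\circ\kappa=\kappa\circ\mathrm{Ad}\,u\circ(\tau\otimes\mathrm{id})$. Take an asymptotically central sequence of unital endomorphisms $\phi_j$ of $\JS$, and put $\psi_j(z)=\kappa(1\otimes\phi_j(z))$. Since $1\otimes\phi_j(z)$ asymptotically commutes with $u$, we have $\|\tau\psi_j(z)-\psi_j(z)\|\to 0$ for all $z\in\JS$.

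Let $E_m$ be the trace preserving conditional expectation of $\mathcal{D}$ onto the factors numbered $-m,\ldots,m$. By separability, we can choose $m_j$ so that $\|E_{m_j}\psi_j(z)-\psi_j(z)\|\to 0$ for all $z$. The unital completely positive maps
$$\Phi\circ\tau^{m_j+1}\circ E_{m_j}\circ\psi_j:\JS\to A$$
are then asymptotically multiplicative. Their values commute with $\lambda(x_1)$ and asymptotically commute with $\lambda(x_0)$. So they define a unital $*$-homomorphism $\JS\to A_\infty\cap A'$, and $A\cong A\otimes\JS$ by (Z1).

Finally, $A$ is simple by [LB], and it is finite because it has a faithful trace. The remaining assertions follow from (Z4). $\square$

\vspace{1cm}

{\bf R e f e r e n c e s}

\bigskip

[Ak] Akhmedov, A. \ {\em Girth Alternative for subgroups of $PL_o(I)$.} \ arXiv preprint, May 2011.

\medskip

[AHL] Alon, N. \ Hoory, S. \ Linial, N. \ {\em The Moore bound for irregular graphs.} \ Graphs and Combinatorics, {\bf 18} (2002).

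\medskip

[Bl] Bleak, C. \ {\em A geometric classification of some solvable groups of homeomorphisms.} \ J. London Math. Soc. (2), {\bf 78} (2008).

\medskip

[Br] Brin, M. \ {\em The free group of rank 2 is a limit of Thompson's group $F$.} \ Groups Geom. Dyn., {\bf 4} (2010).

\medskip

[BS] Brin, M. \ Squier, C. \ {\em Groups of piecewise linear homeomorphisms of the real line.} \ Invent. Math., {\bf 79} (1985).

\medskip

[CFP] Cannon, J. \ Floyd, W. \ Parry, W. \ {\em Introductory notes on Richard Thompson's groups.} \ Enseign. Math., {\bf 42} (1996).

\medskip

[DT] Dadarlat, M. \ Toms, A. \ {\em $\JS$-stability and infinite tensor powers of $C^*$-algebras.} \ Adv. Math., {\bf 220} (2009).

\medskip

[DHR] Dykema, K. \ Haagerup, U. \ R{\o}rdam, M. \ {\em The stable rank of some free product $C^*$-algebras.} \ Duke Math. J., {\bf 90} (1997).

\medskip

[EGS] Ershov, M. \ Golan, G. \ Sapir, M. \ {\em The Tarski numbers of groups.} \ Adv. Math., {\bf 284} (2015).

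\medskip

[GO] Gerasimova, M. \ Osin, D. \ {\em On invertible elements in reduced $C^*$-algebras of acylindrically hyperbolic groups.} \ J. Funct. Anal., {\bf 279} (2020).

\medskip

[Ha] Haagerup, U. \ {\em An example of a non nuclear $C^*$-algebra, which has the metric approximation property.} \ Invent. Math., {\bf 50} (1979).

\medskip

[Ke] Kesten, H. \ {\em Symmetric random walks on groups.} \ Trans. Amer. Math. Soc., {\bf 92} (1959); \ {\em Full Banach mean values on countable groups.} \ Math. Scand., {\bf 7} (1959).

\medskip

[KL] Kim, S.-h. \ Lodha, Y. \ {\em A note on the proof of nonamenability of $F$.} \ arXiv:2610.18360.

\medskip

[LB] Le Boudec, A. \ Matte Bon, N. \ {\em Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms.} \ Ann. Sci. \'Ec. Norm. Sup\'er., {\bf 51} (2018).

\medskip

[Lo] Lodha, Y. \ {\em An upper bound for the Tarski numbers of nonamenable groups of piecewise projective homeomorphisms.} \ Internat. J. Algebra Comput., {\bf 27} (2017).

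\medskip

[LM] Lodha, Y. \ Moore, J. T. \ {\em A nonamenable finitely presented group of piecewise projective homeomorphisms.} \ Groups Geom. Dyn., {\bf 10} (2016).

\medskip

[LoM] Louder, L. \ Magee, M. \ {\em Strongly convergent unitary representations of limit groups.} \ J. Funct. Anal., {\bf 288} (2025).

\medskip

[Mo] Monod, N. \ {\em Groups of piecewise projective homeomorphisms.} \ Proc. Natl. Acad. Sci. USA, {\bf 110} (2013).

\medskip

[OAI] OpenAI. \ {\em Thompson's group $F$ is nonamenable.} \ Preprint, September 2026, github.com/openai/math.

\medskip

[Rob] Robert, L. \ {\em Classification of inductive limits of 1-dimensional NCCW complexes.} \ Adv. Math., {\bf 231} (2012).

\medskip

[R{\o}] R{\o}rdam, M. \ {\em The stable and the real rank of $\JS$-absorbing $C^*$-algebras.} \ Internat. J. Math., {\bf 15} (2004).

\medskip

[Sa] Sato, Y. \ {\em Actions of amenable groups and crossed products of $\JS$-absorbing $C^*$-algebras.} \ Adv. Stud. Pure Math., {\bf 80} (2019).

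\medskip

[Th] Thom, A. \ {\em A remark about the spectral radius.} \ Int. Math. Res. Not., (2015).

\medskip

[TW] Toms, A. \ Winter, W. \ {\em Strongly self-absorbing $C^*$-algebras.} \ Trans. Amer. Math. Soc., {\bf 359} (2007).

\end{document}
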